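\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\ASM}{ASM}
\DeclareMathOperator{\TSPP}{TSPP}
\DeclareMathOperator{\CSSPP}{CSSPP}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{\mathbf{Sym}}
\numberwithin{equation}{section}

\title[A short proof of the ASM--TSPP expansion]{A short proof of the Schur expansion relating alternating sign matrices and totally symmetric plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and Schreier-Aigner showed that a generating function of alternating sign matrices in $n+3$ variables is a sum of Schur polynomials, with one term for each totally symmetric plane partition. In the first part, we give a short and self-contained proof. A partial fraction decomposition identifies both sides with the same quotient of determinants, so that no Schur coefficients have to be computed. In the second part, we deduce their three identities for column strict shifted plane partitions from a single factorisation into Pascal matrices.
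\end{abstract}

\maketitle

\section{Introduction}

\emph{Alternating sign matrices} (ASMs) arose in the work of Robbins and Rumsey \cite{RR86} on a deformation of the determinant, and they have been tied to \emph{plane partitions} ever since. They are counted by the same numbers as descending plane partitions and as totally symmetric self-complementary plane partitions, see \cite{And79,And94,Zei96}. A link of a different kind, to \emph{totally symmetric plane partitions} (TSPPs), was found by Aigner, Fischer, Konvalinka, Nadeau and Tewari \cite{AFKNT} and developed by Fischer and Schreier-Aigner \cite{FS24}. It concerns the symmetric polynomials
\[
\A_{n,k}(r,u,v,w;\x)=\sum_{T\in\TSPP_{n-1}}\omega(T)\,s_{\pi_k(T)}(\x),
\]
where the monomial $\omega(T)$ and the partition $\pi_k(T)$ are read off from the diagonal of $T$. Precise definitions are given in the sections below. For example, the five TSPPs in a $(2,2,2)$-box give
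\[
\A_{3,1}(1,u,v,w;\x)=v^3+uv^2s_{(1,1)}(\x)+uvw\,s_{(1,1,1)}(\x)+u^2v\,s_{(2,1,1)}(\x)+u^3s_{(2,2,2)}(\x).
\]
This is also the sum of the weights $\omega_A$ of the seven ASMs of size $3$, which are
\[
v^3,\quad uv^2x_1x_2,\quad uv^2x_2x_3,\quad u^2vx_1^2x_2x_3,\quad u^2vx_1x_2x_3^2,\quad u^3x_1^2x_2^2x_3^2,\quad uvx_1x_3(ux_2^2+wx_2+v).
\]
The purpose of this paper is to give a simpler proof of the general statement.

\begin{thm}[{\cite[Theorem 1.1]{FS24}}]
\label{thm:1}
Let $n\geq1$ and $\x=(x_1,\ldots,x_n)$. Then
\[
\sum_{A\in\ASM_n}\omega_A(u,v,w;\x)=\A_{n,1}(1,u,v,w;\x).
\]
\end{thm}

The proof in \cite{FS24} has three stages. An operator formula is imported from \cite{FS23} and rewritten as an antisymmetriser. A general lemma, for which a concise proof is also available in \cite[Lemma 3.2]{FH}, turns the antisymmetriser into a determinant. Finally, this determinant is expanded into Schur polynomials indexed by arbitrary sequences, these are straightened, and the coefficients, which are determinants of alternating binomial sums, are shown to obey the same recursion as those on the TSPP side.

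Our proof has no counterpart of the third stage. We start from the determinant that the TSPPs themselves produce, and observe that the generating series of its columns is
\begin{equation}
\label{eq:pf}
\frac{1}{1-tY}-\frac{uxt}{1-tX}=\frac{1+wt+uvt^2}{(1-tX)(1-tY)},\qquad\text{where } X=-w-ux,\quad Y=\frac vx .
\end{equation}
The two summands on the left account for the TSPPs, and the denominator on the right accounts for the ASMs. The numerator does not involve $x$, so it only causes column operations. In this way the second and third stages are replaced by one column operation and Cramer's rule. For the first stage we need no operators: we obtain the required formula of \cite{FS23} from the definition of the weight by summing geometric series. Apart from linear algebra, we use only the bialternant formula, the Giambelli identity and the Lindstr\"om--Gessel--Viennot theorem. Like the original proof, ours is not bijective.

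\medskip

The same point of view shortens the proof of the second result of \cite{FS24}. It involves a generating function $\CSSPP_{n,k}(r,t)$ of \emph{column strict shifted plane partitions} (CSSPPs).

\begin{thm}[{\cite[Theorem 1.2]{FS24}}]
\label{thm:2}
For $n\geq1$, $k\geq0$ and $\mathbf 1=(1,\ldots,1)$, we have
\begin{align}
\label{eq:c1}\A_{n+1,0}(r,1,1,t;\mathbf 1)&=\CSSPP_{n,0}(r,t+2),\\
\label{eq:c2}\A_{n+1,k}(r,1,1,-1;\mathbf 1)&=\CSSPP_{n,2k}(r,1),\\
\label{eq:c3}\A_{n+1,k}(r,1,1,0;\mathbf 1)&=\CSSPP_{n,k}(r,2).
\end{align}
\end{thm}

In \cite{FS24}, each of these identities has its own matrix identity, and the verifications rest on two transformations of ${}_3F_2$-series. Here all three follow from counting tableaux of hook shape by their corner entry.

\medskip

The paper is organised as follows. In Section~\ref{sec:TSPP}, we write $\A_{n,k}$ as a determinant, and in Section~\ref{sec:ASM}, we write the generating function of ASMs as a symmetriser. The formulas in these two sections are known, and we prove them so that the whole argument can be checked here. Section~\ref{sec:proof1} connects them and proves Theorem~\ref{thm:1}. Sections~\ref{sec:CSSPP} and~\ref{sec:proof2} deal with Theorem~\ref{thm:2} and are not needed for Theorem~\ref{thm:1}.

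\section{A determinant for the symmetric functions related to TSPPs}
\label{sec:TSPP}

Let $\la$ be a partition, $\la'$ its conjugate, and $l$ the number of $i$ with $\la_i\geq i$. The \emph{Frobenius notation} of $\la$ is $(a_1,\ldots,a_l|b_1,\ldots,b_l)$, where $a_i=\la_i-i$ and $b_i=\la'_i-i$. In particular, $(a|b)$ is the hook $(a+1,1^b)$. If $\x=(x_1,\ldots,x_n)$ and $\la$ has at most $n$ parts, the \emph{bialternant formula} for the Schur polynomial can be written as
\begin{equation}
\label{eq:bialt}
s_\la(\x)=\frac{\det_{1\leq i,j\leq n}\big(x_i^{\la_j-j+1}\big)}{V(\x)},\qquad
V(\x)=\det_{1\leq i,j\leq n}\big(x_i^{1-j}\big)=\prod_{1\leq i<j\leq n}\big(x_j^{-1}-x_i^{-1}\big).
\end{equation}
The \emph{Giambelli identity} is $s_{(a_1,\ldots,a_l|b_1,\ldots,b_l)}=\det_{1\leq i,j\leq l}(s_{(a_i|b_j)})$. See \cite[Section I.3]{Mac95} for both.

We use the \emph{Lindstr\"om--Gessel--Viennot theorem} \cite{GV85,Lin73} in the following form. Suppose that, in an acyclic directed graph with edge weights, vertex-disjoint paths from $S_1,\ldots,S_l$ to $E_1,\ldots,E_l$ can only join $S_i$ to $E_i$ for all $i$. Then the generating function of such families is the determinant whose $(i,j)$-entry is the generating function of paths from $S_i$ to $E_j$. In both of our applications the hypothesis holds by planarity.

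\medskip

A \emph{plane partition} is a finite set $T$ of triples of positive integers that is closed under decreasing coordinates. Let $T_{i,j}$ be the number of $m$ with $(i,j,m)\in T$. We call $T$ \emph{totally symmetric} if it is also closed under permuting coordinates, and write $\TSPP_n$ for the set of all TSPPs contained in $\{1,\ldots,n\}^3$. Let $\diag(T)$ be the conjugate of the partition $(T_{1,1},T_{2,2},\ldots)$. For $T\in\TSPP_{n-1}$ with $\diag(T)=(a_1,\ldots,a_l|b_1,\ldots,b_l)$ and $k\geq0$, set
\[
\pi_k(T)=(a_1,\ldots,a_l|b_1+k,\ldots,b_l+k),\qquad
\omega(T)=r^l\,u^{\sum_i(a_i+1)}\,v^{\binom n2-\sum_i(b_i+1)}\,w^{\sum_i(b_i-a_i)}.
\]
This defines $\A_{n,k}$, which we consider in the variables $\x=(x_1,\ldots,x_{n+k-1})$.

The following count is a standard use of lattice paths, compare \cite{Ste95} and \cite[Proposition 2.1]{FS24}.

\begin{prop}
\label{prop:TSPP}
The number of TSPPs $T$ with $\diag(T)=(a_1,\ldots,a_l|b_1,\ldots,b_l)$ is $\det_{1\leq i,j\leq l}\big(\binom{b_i}{a_j}\big)$.
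\end{prop}

\begin{proof}
A TSPP is determined by its weakly increasing triples. For $i\geq1$ and $s\geq0$, let $p_{i,s}$ be the number of $m\geq i+s$ with $(i,i+s,m)\in T$. Closure under decreasing the second and the first coordinate means, respectively, that the non-zero terms of $p_{i,0},p_{i,1},\ldots$ form a strictly decreasing initial segment, and that $p_{i+1,s}\leq p_{i,s+1}$. Conversely, every finitely supported array with these two properties comes from a unique TSPP. The $i$-th row of the array is non-zero exactly for $i\leq l$, and then $p_{i,0}=T_{i,i}-i+1=b_i+1$. Moreover,
\[
p_{i,s}>0\iff(i,i+s,i+s)\in T\iff T_{i+s,i+s}\geq i\iff s\leq a_i .
\]

The points $(s,y)$ with $p_{i,s+1}\leq y<p_{i,s}$ form a path from $(0,b_i)$ to $(a_i,0)$ with steps $(0,-1)$ and $(1,-1)$, and each such path encodes exactly one possible row. The inequalities $p_{i+1,s}\leq p_{i,s+1}$ say that path $i+1$ stays strictly below path $i$. Hence we are counting vertex-disjoint families, and there are $\binom ba$ paths from $(0,b)$ to $(a,0)$.
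\end{proof}

Up to conjugation by a diagonal matrix, the next formula is the last determinant in a theorem of H\"ormayer and Schreier-Aigner \cite[Theorem 1.1]{HS26}, who derive it from \cite[Lemma 6.2]{FS24}. It can also be read off directly.

\begin{lem}
\label{lem:G}
For $n\geq1$ and $k\geq 0$, we have $\A_{n,k}(r,u,v,w;\x)=\det_{0\leq b,c\leq n-2}(G_{b,c})$, where
\[
G_{b,c}=v^{b+1}\delta_{b,c}+r\sum_{a=0}^{b}\binom ba u^{a+1}w^{b-a}s_{(a|c+k)}(\x).
\]
\end{lem}

\begin{proof}
The matrix is a diagonal matrix plus $r$ times a product of two matrices. Expand the determinant into principal minors of this product, and apply the Cauchy--Binet formula to each of them. The result is
\[
\sum r^l\,v^{\binom n2-\sum_i(b_i+1)}\det_{1\leq i,j\leq l}\left(\binom{b_i}{a_j}u^{a_j+1}w^{b_i-a_j}\right)\det_{1\leq i,j\leq l}\big(s_{(a_i|b_j+k)}(\x)\big),
\]
summed over all $l\geq0$ and all sequences $a_1>\cdots>a_l$ and $b_1>\cdots>b_l$ in $\{0,\ldots,n-2\}$. A TSPP lies in $\TSPP_{n-1}$ exactly if the Frobenius coordinates of its diagonal lie in this range. Now take the powers of $u$ and $w$ out of the first determinant, and use Proposition~\ref{prop:TSPP} and the Giambelli identity.
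\end{proof}

\section{A symmetriser for the generating function of ASMs}
\label{sec:ASM}

An \emph{alternating sign matrix} of size $n$ is an $n\times n$ matrix over $\{-1,0,1\}$ in which the non-zero entries of each row and each column alternate in sign and sum to $1$. The set of these matrices is $\ASM_n$. A \emph{monotone triangle} with $n$ rows is a sequence $M=(M_1,\ldots,M_n)$, where $M_i$ is a strictly increasing sequence of $i$ integers, such that consecutive rows $\mu=M_{i-1}$ and $\la=M_i$ satisfy $\la_j\leq\mu_j\leq\la_{j+1}$ for all $j$. Number the columns of an ASM by $0,\ldots,n-1$, and let $M_i$ list the columns whose top $i$ entries sum to $1$. This is the usual bijection between $\ASM_n$ and the monotone triangles with bottom row $(0,1,\ldots,n-1)$.

For consecutive rows $\mu$ and $\la$, with sums $|\mu|$ and $|\la|$, set
\[
W(\mu,\la;x)=x^{|\la|-|\mu|}\prod_j
\begin{cases}
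vx^{-1}&\text{if }\mu_j=\la_j\quad(\text{$\mu_j$ is \emph{left-leaning}}),\\
ux&\text{if }\mu_j=\la_{j+1}\quad(\text{$\mu_j$ is \emph{right-leaning}}),\\
ux+w+vx^{-1}&\text{otherwise}\quad(\text{$\mu_j$ is \emph{special}}).
\end{cases}
\]
The weight of $M$ is $\omega_M=\prod_{i=1}^nW(M_{i-1},M_i;x_i)$, with $M_0$ empty, and the weight $\omega_A$ of an ASM is that of its monotone triangle. This is the weight of \cite[Section 3]{FS24}, where columns are numbered from $1$ and the exponent of each $x_i$ is lowered by $1$ to compensate.

Let $R_\la(x_1,\ldots,x_n)$ be the sum of $\omega_M$ over all monotone triangles with bottom row $\la$. We write
\[
g(x,y)=uxy+wx+v\qquad\text{and}\qquad \sym_n[f]=\sum_{\sigma\in S_n}f(x_{\sigma(1)},\ldots,x_{\sigma(n)}).
\]
The following formula is due to Fischer and Schreier-Aigner \cite{FS23}. Our proof is a form of the coordinate Bethe ansatz for the six-vertex model \cite{Lie67,DGHMT}. Its first step is the idea behind the arrowed monotone triangles of \cite{FS23}.

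\begin{prop}
\label{prop:sym}
For all integers $\la_1<\cdots<\la_n$, we have
\begin{equation}
\label{eq:sym}
R_\la(x_1,\ldots,x_n)=\sym_n\Bigg[\prod_{i=1}^nx_i^{\la_i}\prod_{1\leq i<j\leq n}\frac{g(x_i,x_j)}{x_j-x_i}\Bigg].
\end{equation}
\end{prop}

\begin{proof}
The case $n=1$ is clear. Let $n>1$ and write $x=x_n$. Summing over the penultimate row $\mu$, we get by induction $R_\la=\sym_{n-1}[FP]$, where
\[
F=\sum_\mu W(\mu,\la;x)\prod_{i=1}^{n-1}x_i^{\mu_i}\qquad\text{and}\qquad P=\prod_{1\leq i<j\leq n-1}\frac{g(x_i,x_j)}{x_j-x_i}.
\]

\emph{Step 1: moving the weights to the bottom row.} Set $W(\mu,\la;x)=0$ for those $\mu\in\mathbb Z^{n-1}$ that cannot be placed above $\la$. With $\mu_0=-\infty$, $\mu_n=\infty$ and Iverson brackets, we have for all $\mu \in \mathbb Z^{n-1}$
\begin{equation}
\label{eq:move}
\frac{g(x,x)}x\,W(\mu,\la;x)=x^{|\la|-|\mu|}\prod_{i=1}^n\sum_{(\alpha,\beta)}c_{\alpha,\beta}\,[\mu_{i-1}<\la_i+\alpha]\,[\mu_i\geq\la_i+\beta],
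\end{equation}
where $(\alpha,\beta)$ runs over $(1,1),(0,1),(0,0)$, and $c_{1,1}=ux$, $c_{0,1}=w$, $c_{0,0}=v/x$. Indeed, the $i$-th factor is $ux$ if $\mu_{i-1}=\la_i<\mu_i$, it is $v/x$ if $\mu_{i-1}<\la_i=\mu_i$, it is $ux+w+v/x=g(x,x)/x$ if $\mu_{i-1}<\la_i<\mu_i$, and it is $0$ otherwise. If no factor vanishes, the first two cases correspond to the right-leaning and left-leaning entries of $\mu$. As $\la$ has one entry more than $\mu$, the third case then occurs once more often than there are special entries.

\emph{Step 2: geometric series.} Choose a pair $(\alpha_i,\beta_i)$ in each factor of \eqref{eq:move}. The $\mu_i$ then run independently over the possibly empty intervals $\la_i+\beta_i\leq\mu_i<\la_{i+1}+\alpha_{i+1}$, whose lower bound never exceeds the upper one. Therefore
\[
g(x,x)F=x^{|\la|+n}\sum_{(\alpha_1,\beta_1),\ldots,(\alpha_n,\beta_n)}\ \prod_{i=1}^nc_{\alpha_i,\beta_i}\prod_{i=1}^{n-1}\frac{(x_i/x)^{\la_i+\beta_i}-(x_i/x)^{\la_{i+1}+\alpha_{i+1}}}{x-x_i}.
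\]
Expand the last product, and let $I\subseteq\{1,\ldots,n-1\}$ be the set of $i$ for which the second term of the numerator is taken. For $1\leq i\leq n$, put
\[
y_i=\begin{cases}x_{i-1}&\text{if }i-1\in I,\\x&\text{otherwise},\end{cases}\qquad
z_i=\begin{cases}x&\text{if }i\in I\text{ or }i=n,\\x_i&\text{otherwise}.\end{cases}
\]
The chosen terms multiply to $(-1)^{|I|}\prod_{i=1}^n(y_i/x)^{\la_i+\alpha_i}(z_i/x)^{\la_i+\beta_i}$. Since $\sum_{(\alpha,\beta)}c_{\alpha,\beta}(y/x)^\alpha(z/x)^\beta=g(z,y)/x$, we obtain
\[
g(x,x)F=\sum_IF_I,\qquad\text{where}\quad F_I=\frac{(-1)^{|I|}}{\prod_{i=1}^{n-1}(x-x_i)}\prod_{i=1}^n\Big(\frac{y_iz_i}x\Big)^{\la_i}g(z_i,y_i).
\]

\emph{Step 3: cancellation.} Suppose that $i\in I$ and $i+1\notin I$ for some $i\leq n-2$. Then $(y_{i+1},z_{i+1})=(x_i,x_{i+1})$, and these two variables occur in no other pair $(y_j,z_j)$. Thus $F_I$ is $g(x_{i+1},x_i)$ times a function symmetric in $x_i,x_{i+1}$, while $P$ is $g(x_i,x_{i+1})$ times a function antisymmetric in $x_i,x_{i+1}$. It follows that $\sym_{n-1}[F_IP]=0$.

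The remaining sets are $I=\{m,\ldots,n-1\}$ with $1\leq m\leq n$. For these,
\[
\frac{F_I}{g(x,x)}=x_1^{\la_1}\cdots x_{m-1}^{\la_{m-1}}\,x^{\la_m}\,x_m^{\la_{m+1}}\cdots x_{n-1}^{\la_n}\prod_{i=1}^{m-1}\frac{g(x_i,x)}{x-x_i}\prod_{i=m}^{n-1}\frac{g(x,x_i)}{x_i-x}.
\]
After multiplication by $P$, this is the bracket in \eqref{eq:sym} evaluated at $(x_1,\ldots,x_{m-1},x_n,x_m,\ldots,x_{n-1})$. Summing over $m$ and applying $\sym_{n-1}$ produces every permutation of $x_1,\ldots,x_n$ exactly once.
\end{proof}

\section{The Schur expansion via partial fractions}
\label{sec:proof1}

Let $\x=(x_1,\ldots,x_n)$. We define Laurent polynomials $q_j$ and a determinant $D_n$ by
\[
q_0(x)=1,\qquad q_j(x)=(v/x)^j-ux(-w-ux)^{j-1}\quad(j\geq1),\qquad D_n(\x)=\det_{1\leq i,j\leq n}\big(q_{j-1}(x_i)\big).
\]
Theorem~\ref{thm:1} is immediate from the following two lemmas.

\begin{lem}
\label{lem:TSPPside}
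We have $D_n(\x)=V(\x)\,\A_{n,1}(1,u,v,w;\x)$.
\end{lem}

\begin{proof}
For $a\geq0$, Cramer's rule and \eqref{eq:bialt} give
\begin{equation}
\label{eq:hook}
x_i^{a+1}=\sum_{j=0}^{n-1}(-1)^js_{(a|j)}(\x)\,x_i^{-j},\qquad1\leq i\leq n.
\end{equation}
To see this, replace the column $(x_i^{-j})_i$ of $V(\x)$ by $(x_i^{a+1})_i$ and move it $j$ places to the front. This yields the numerator in \eqref{eq:bialt} for the hook $(a+1,1^j)$.

For $0\leq b\leq n-2$, substitute \eqref{eq:hook} into the binomial expansion
\[
q_{b+1}(x_i)=v^{b+1}x_i^{-b-1}+(-1)^{b+1}\sum_{a=0}^b\binom bau^{a+1}w^{b-a}x_i^{a+1}.
\]
With $G_{b,c}$ as in Lemma~\ref{lem:G} for $k=r=1$, the result is
\[
q_{b+1}(x_i)=\gamma_b+\sum_{c=0}^{n-2}(-1)^{b+c}G_{b,c}\,x_i^{-c-1},
\]
where $\gamma_b$ does not depend on $i$. The first column of $D_n$ consists of $1$'s and can be used to remove the $\gamma_b$. Hence $D_n(\x)=V(\x)\det((-1)^{b+c}G_{b,c})=V(\x)\det(G_{b,c})$, and Lemma~\ref{lem:G} applies.
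\end{proof}

\begin{lem}
\label{lem:ASMside}
We have $D_n(\x)=V(\x)\sum_{A\in\ASM_n}\omega_A(u,v,w;\x)$.
\end{lem}

\begin{proof}
Call the right-hand side $N_n(\x)$, and set $X_i=-w-ux_i$ and $Y_i=v/x_i$. Since
\[
\prod_{i=1}^nx_i^{i-1}=\prod_{i<j}x_j\qquad\text{and}\qquad\frac{x_j\,g(x_i,x_j)}{x_j-x_i}=\frac{X_j-Y_i}{x_j^{-1}-x_i^{-1}},
\]
Proposition~\ref{prop:sym} for $\la=(0,\ldots,n-1)$ gives
\[
N_n(\x)=\sum_{\sigma\in S_n}\sgn(\sigma)\prod_{i<j}(X_{\sigma(j)}-Y_{\sigma(i)})
=\sum_{i=1}^n(-1)^{n-i}N_{n-1}(x_1,\ldots,\widehat{x_i},\ldots,x_n)\prod_{m\neq i}(X_i-Y_m).
\]
In the second equality, $n\geq 2$, the permutations are grouped by $i=\sigma(n)$, and the hat marks an omitted variable. We have $N_1=D_1=1$. By induction and Laplace expansion, $N_n$ is therefore the determinant obtained from $D_n$ by replacing each entry $q_{n-1}(x_i)$ of the last column by $\prod_{m\neq i}(X_i-Y_m)$.

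It remains to show that this replacement is a column operation. The left-hand side of \eqref{eq:pf} is $\sum_{j\geq0}q_j(x)t^j$, and \eqref{eq:pf} holds because $1-tX-uxt(1-tY)=1+wt+uvt^2$. Consequently,
\[
\frac{\prod_{m\neq i}(1-tY_m)}{1-tX_i}=\frac{\prod_{m=1}^n(1-tY_m)}{1+wt+uvt^2}\,\sum_{j\geq0}q_j(x_i)t^j .
\]
The fraction on the right is a power series $1+d_1t+d_2t^2+\cdots$ that does not depend on $i$. Comparing coefficients of $t^{n-1}$, we find
\[
\prod_{m\neq i}(X_i-Y_m)=q_{n-1}(x_i)+d_1q_{n-2}(x_i)+\cdots+d_{n-1}q_0(x_i).
\]
So $N_n=D_n$. This completes the proof of the lemma, and of Theorem~\ref{thm:1}.
\end{proof}

\begin{rem}
Changing the last column in an induction is also how the antisymmetriser lemma \cite[Lemma 4.1]{FS24} and its relatives in \cite{FR26} are proved. The difference lies in the columns. That lemma leads to $(Y^{j+1}-X^{j+1})/(Y-X)$, with generating series $1/((1-tX)(1-tY))$, and this expression mixes powers of $X$ and $Y$. The factor $1+wt+uvt^2$ separates them. Each $q_{b+1}$ is a single monomial plus $(-1)^{b+1}ux(w+ux)^b$, and $(w+ux)^b$ is the generating function of the paths from $(0,b)$ in the proof of Proposition~\ref{prop:TSPP}. This is why no coefficients need to be compared.
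\end{rem}

\section{Column strict shifted plane partitions and Pascal matrices}
\label{sec:CSSPP}

A \emph{column strict shifted plane partition} is an array $\pi=(\pi_{i,j})$ of positive integers whose $i$-th row starts in column $i$, whose row lengths decrease strictly, and whose entries decrease weakly along rows and strictly down columns. It has \emph{class} $k$ if each row of length $m+1$ starts with the entry $m+1+k$. We define $\CSSPP_{n,k}(r,t)$ as the sum of $r^{\rho(\pi)}t^{\mu(\pi)}$ over all CSSPPs of class $k$ with rows of length at most $n$. Here $\rho(\pi)$ counts the rows and $\mu(\pi)$ counts the entries with $\pi_{i,j}\leq k+j-i$.

From now on, matrices are indexed by $\{0,\ldots,n-1\}$. For $k\geq0$, consider the lower triangular Pascal matrices
\[
L_k(t)=\left(\binom{i+k}{j+k}t^{i-j}\right)_{i,j},
\]
and let $J$ be the matrix with $1$'s on and below the diagonal and $0$'s above it. The binomial theorem and the summation $\sum_{h=0}^i\binom{h+k}{j+k}=\binom{i+k+1}{j+k+1}$ give, respectively,
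\begin{equation}
\label{eq:pascal}
L_k(s)L_k(t)=L_k(s+t)\qquad\text{and}\qquad JL_k(1)=L_{k+1}(1).
\end{equation}
Note also that $L_k(0)$ is the identity matrix $\mathrm I$. The next formula is \cite[Lemma 5.1]{Aig21} in this notation, and we recall its lattice path proof.

\begin{prop}
\label{prop:CSSPP}
We have $\CSSPP_{n,k}(r,t)=\det\big(\mathrm I+rL_k(t)L_0(1)^T\big)$.
\end{prop}

\begin{proof}
Encode a row $p_0\geq\cdots\geq p_m$ by the path from $(0,m+k)$ to $(m,0)$ with unit east and south steps whose $s$-th east step is at height $p_s-1$. Columns are strict exactly if each path stays strictly below the previous one. The entries counted by $\mu$ correspond to the east steps that start on or below the line $y=x+k$, and we give these steps the weight $t$.

A path from $(0,i+k)$ to $(j,0)$ meets this line in exactly one point $(h,h+k)$. So these paths have the generating function $\sum_h\binom ih\binom{j+k}{h+k}t^{j-h}$, which is the $(j,i)$-entry of $L_k(t)L_0(1)^T$. By the Lindstr\"om--Gessel--Viennot theorem, the CSSPPs with a given set of row lengths are counted by the corresponding principal minor. Summing over all sets gives the claim.
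\end{proof}

\section{Proof of Theorem~\ref{thm:2}}
\label{sec:proof2}

All three identities come from the following formula. The factorisation in its proof is implicit in the matrix identities of \cite[Section 7]{FS24}.

\begin{lem}
\label{lem:factor}
We have $\A_{n+1,k}(r,1,1,w;\mathbf 1)=\det\big(\mathrm I+r\,L_k(1)L_0(w)L_k(1)\,L_0(1)^T\big)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:G}, the left-hand side is $\det(\mathrm I+rL_0(w)H)$, where $H_{a,c}=s_{(a|c+k)}(\mathbf 1)$ is the number of semistandard tableaux of shape $(a+1,1^{c+k})$ with entries at most $n+k$. The corner entry of such a tableau is $n-m$ for some $0\leq m\leq n-1$. The rest of the row is then a multiset of size $a$ from $m+k+1$ values, and the rest of the column is a set of size $c+k$ from $m+k$ values. Using the Chu--Vandermonde identity, we get
\[
H_{a,c}=\sum_{m=0}^{n-1}\binom{a+k+m}{a}\binom{m+k}{c+k}=\sum_{j,m=0}^{n-1}\binom{a+k}{j+k}\binom mj\binom{m+k}{c+k}.
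\]
Thus $H=L_k(1)L_0(1)^TL_k(1)$. Conjugating $\mathrm I+rL_0(w)H$ by $L_k(1)$ gives the assertion.
\end{proof}

By Lemma~\ref{lem:factor} and Proposition~\ref{prop:CSSPP}, it suffices to compute $L_k(1)L_0(w)L_k(1)$ in three cases. From \eqref{eq:pascal}, we have $L_k(1)=J^kL_0(1)$ and
\begin{align*}
L_0(1)L_0(t)L_0(1)&=L_0(t+2),\\
L_k(1)L_0(-1)L_k(1)&=J^kL_k(1)=L_{2k}(1),\\
L_k(1)L_0(0)L_k(1)&=L_k(2).
\end{align*}
These give \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:c3}, in this order. \qed

\end{document}
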